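\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AJ}{\mathcal{A}_J}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Well-posedness for a nonlocal Stefan problem]{A short proof of well-posedness for a Stefan problem with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Cort\'azar, Quir\'os and Wolanski for their nonlocal one-phase Stefan problem. After a truncation, which turns out to be inactive, the density and the free boundary solve a globally Lipschitz ordinary differential equation in a Banach space. A single argument covers the line with one or two free boundaries, the half-line with a constant Dirichlet datum, and radial solutions in any dimension.
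\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Cort\'azar, Quir\'os and Wolanski~\cite{CQW}: global existence and uniqueness for a nonlocal Stefan problem, in each of the four geometries that they consider.

In the classical one-phase Stefan problem, heat diffuses in water and melts the ice that it reaches. The model of~\cite{CQW} replaces heat by a population, of density $u$, whose members jump according to a probability density $J$. Inside the habitat,
\[
\partial_tu=\mathcal Lu:=\AJ u-u,\qquad \AJ u(\cdot,t):=J*u(\cdot,t),
\]
while $u=0$ in the surrounding hostile region. Individuals who land in that region die, and the habitat gains volume at the rate at which this happens. If the habitat is $(-\infty,s(t))$, for instance, then $\dot s(t)=\int_{s(t)}^\infty\AJ u(\cdot,t)$.

The theorem says that, for continuous, integrable and nonnegative initial densities vanishing outside the initial habitat, there is exactly one global classical solution that is continuous in time with values in $L^1$. It is stated in~\cite{CQW} once for each geometry: the line with one or two free boundaries (Theorems~2.1 and~3.1 there), the half-line (Theorem~4.1), and the radial case (Theorem~5.1). We prove a statement that contains all four in Section~\ref{sect:general}, and read them off in Sections~\ref{sect:line}, \ref{sect:half} and~\ref{sect:radial}. We do not revisit the results of~\cite{CQW} on comparison, higher regularity and large time behaviour.

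The idea is to put the habitat into the equation as a coefficient. In the example above, the equation in the habitat and the condition $u=0$ outside it merge, and the problem becomes
\[
\dot u=\chi_{(-\infty,s)}\,(J*u)-u,\qquad \dot s=\int_s^\infty J*u.
\]
This is an autonomous ordinary differential equation in $L^1(\R)\times\R$. The coefficient is discontinuous, but moving $s$ by $h$ changes it by just $|h|$ in the $L^1$ norm. Hence the vector field is globally Lipschitz once $J*u$ is truncated, and the variation of constants formula shows that the truncation never acts. It remains to see that $u$ is continuous. This holds because the free boundary cannot rest at a point where $J*u>0$, while at a point where $J*u=0$ the jump of the coefficient is harmless.

The earlier proofs that we know are organized around the time $\tau(x)$ at which the free boundary passes through $x$. In~\cite[Section~2.1]{CQW} it is the lower limit of integration in a fixed point map. The authors show that this map preserves a suitable set of pairs $(u,s)$, prove that it contracts for short times by comparing the inverses of two free boundaries, and continue the solution. They then use a strong maximum principle to get $\dot s>0$, so that $\tau$, and with it $u$, is continuous. The argument is adapted to each of the other geometries. Cao, Du, Li and Li~\cite{CDLL} independently introduced the problem with two free boundaries, with a reaction term that we do not consider. Their proof, presented again in Du's recent notes~\cite[Section~2]{Du}, uses one contraction to solve the equation between prescribed strictly monotone boundaries and a second one to find the boundaries. Du and Ni~\cite{DN} extended it to radial solutions. The proof below needs no function $\tau$, no invariant set, no continuation and no strong maximum principle. Apart from integration theory, it only quotes the Cauchy--Lipschitz theorem.

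Several ingredients are borrowed. Regarding a nonlocal equation on a fixed domain as an ordinary differential equation in a Banach space is standard, see for example~\cite{BSP}, and so is truncation. The $L^1$ setting, the estimate for the difference of two fluxes, and the use of variation of constants to bound $u$ come from~\cite[Lemma~2.1 and Proposition~4.1]{CQW}. Our contribution is to treat the whole free boundary problem as one Lipschitz equation, and to obtain continuity without positivity.

\section{The problem in a general geometry}
\label{sect:general}

The kernels in~\cite{CQW} are continuous, radial, positive in a ball $B(0,d)$ and zero outside it, with integral one. Here we only assume that
\[
J\in L^\infty(\R^N),\qquad J\ge0,\qquad \int_{\R^N}J=1.
\]
If $w\in L^1(\R^N)$, then $J*w$ is continuous, $\|J*w\|_1\le\|w\|_1$ and $\|J*w\|_\infty\le\|J\|_\infty\|w\|_1$. Hence $\AJ u$ is continuous in $(x,t)$ whenever $u\in C([0,\infty);L^1(\R^N))$.

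\medskip

\noindent\emph{Notation. } We fix an open set $D\subset\R^N$ and, one for each free boundary, continuous functions $p_1,\dots,p_m:\R^N\to\R$ that have no local maxima and satisfy
\begin{equation}\label{eq:p}
|\{a\le p_i<b\}|\le b-a\quad\text{whenever }a<b.
\end{equation}
The examples that we need are $\pm x$ on the line and $\omega_N|x|^N$ in $\R^N$, where $\omega_N$ is the volume of the unit ball. A vector $s\in\R^m$ determines the hostile regions and the habitat,
\[
H_i(s)=\{p_i\ge s_i\},\qquad D(s)=\{x\in D: p_i(x)<s_i\text{ for all }i\}.
\]
We write $\R_+=(0,\infty)$ and $\Omega=\{(x,t):x\in D(s(t)),\ t>0\}$. The example in the Introduction is $D=\R$, $m=1$, $p_1(x)=x$.

\medskip

\noindent\textsc{Problem (G)}: The data are $s^0\in\R^m$ and a nonnegative $u_0\in L^1(\R^N)$ that is continuous in $D$, zero in $D\setminus D(s^0)$ and bounded outside $D$. We seek $u\ge0$, continuous in $D\times[0,\infty)$, and $s\in C^1([0,\infty);\R^m)$, with nondecreasing components, such that
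\[
\left\{
\begin{array}{l}
\partial_tu=\mathcal Lu\ \text{in }\Omega,\qquad u=0\ \text{in }(D\times\R_+)\setminus\Omega,\\[6pt]
u(x,t)=u_0(x)\ \text{if }t=0\text{ or }x\notin D,\\[6pt]
\displaystyle\dot s_i(t)=\int_{H_i(s(t))}\AJ u(\cdot,t)\ \text{for }t>0,\ 1\le i\le m,\qquad s(0)=s^0.
\end{array}
\right.
\]

\subsection{Existence and uniqueness}
Let $g=u_0\chi_{\R^N\setminus D}$ be the Dirichlet datum, which is only present in the problem on the half-line. For $K\ge0$, let $\Theta_K(z)=\min\{\max\{z,0\},K\}$. In the Banach space $X=L^1(\R^N)\times\R^m$ we consider the equation
\begin{equation}\label{eq:ode}
\dot u=\chi_{D(s)}f+g-u,\qquad \dot s_i=\int_{H_i(s)}f,\qquad\text{where }f=\Theta_K(J*u),
\end{equation}
with initial value $(u_0,s^0)$.

We recall the Cauchy--Lipschitz theorem~\cite[Theorem~7.3]{Br}: if $F$ is a Lipschitz map of a Banach space into itself, then $\dot y=F(y)$ has a $C^1$ solution on $[0,\infty)$ with any given initial value. By Gronwall's inequality, it is the only such solution on each interval $[0,T]$. We also recall that, by Fubini's theorem, time integrals with values in $L^1(\R^N)$ may be computed pointwise, for almost every $x$, when the integrand is measurable in $(x,t)$.

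\begin{lema}\label{lem:ode}
For each $K\ge0$, equation~\eqref{eq:ode} has a solution in $C^1([0,\infty);X)$, which is unique on every interval $[0,T]$.
\end{lema}

\begin{proof}
The function $\Theta_K$ is $1$-Lipschitz, vanishes at $0$ and takes values in $[0,K]$. Hence, given $(u,s),(\hat u,\hat s)\in X$, the corresponding functions $f,\hat f$ are integrable, and for all measurable sets $E,\hat E$,
\[
\|\chi_Ef-\chi_{\hat E}\hat f\|_1\le\|f-\hat f\|_1+K|E\triangle\hat E|\le\|u-\hat u\|_1+K|E\triangle\hat E|.
\]
By~\eqref{eq:p}, the sets $D(s)\triangle D(\hat s)$ and $H_i(s)\triangle H_i(\hat s)$ have measure at most $\sum_j|s_j-\hat s_j|$. So the right-hand side of~\eqref{eq:ode} is a Lipschitz map of $X$ into itself.
\end{proof}

For large $K$, this is the solution that we are looking for.

\begin{prop}\label{prop:existence}
If $K\ge\max\{\|J*u_0\|_\infty,\sup g\}$, the solution of~\eqref{eq:ode} has a representative that solves Problem~{\rm (G)}.
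\end{prop}

\begin{proof}
The function $f=\Theta_K(\AJ u)$ is continuous and nonnegative. In particular each $s_i$ is nondecreasing, and the sets $D(s(t))$ grow with $t$. By variation of constants,
\begin{equation}\label{eq:duhamel}
u(x,t)=\e^{-t}u_0(x)+\int_0^t\e^{-(t-r)}\big[\chi_{D(s(r))}(x)f(x,r)+g(x)\big]\dd r
\end{equation}
for every $t$ and almost every $x$. We choose the representative for which this holds everywhere.

\smallskip

\noindent\emph{The truncation is inactive.} The two terms in the bracket belong to $[0,K]$, and at least one of them is zero. Therefore $0\le u\le\e^{-t}u_0+(1-\e^{-t})K$. Convolving with $J$, we get $0\le\AJ u\le K$. Thus $f=\AJ u$, and $s$ satisfies the equation in Problem~(G).

\smallskip

\noindent\emph{The equations for $u$ hold.} If $t=0$ or $x\notin D$, formula~\eqref{eq:duhamel} gives $u(x,t)=u_0(x)$. If $x\in D\setminus D(s(t))$, then $x\notin D(s(r))$ for $0\le r\le t$, and it gives $u(x,t)=0$. If $(x,t)\in\Omega$, the bracket equals $\AJ u(x,r)$ for $r$ near $t$, and differentiation gives $\partial_tu=\mathcal Lu$.

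\smallskip

\noindent\emph{The solution is continuous.} For every point $x_0$ and time $r$,
\begin{equation}\label{eq:moves}
p_i(x_0)=s_i(r)\ \text{ and }\ f(x_0,r)>0\quad\Longrightarrow\quad\dot s_i(r)>0.
\end{equation}
Indeed, $x_0$ is not a local maximum of $p_i$, so the open set $\{p_i>s_i(r)\}\cap\{f(\cdot,r)>0\}$ is nonempty, and $\int_{H_i(s(r))}f(\cdot,r)>0$.

Now fix $x_0\in D$. The bracket in~\eqref{eq:duhamel} is continuous in $x$ at $x_0$ unless the two conditions on the left of~\eqref{eq:moves} hold for some $i$. For each $i$ they hold at no more than one time $r$, since a nondecreasing function takes a value only once if it takes it with positive derivative. So there are at most $m$ exceptional times, and dominated convergence in~\eqref{eq:duhamel} shows that $u$ is continuous at $(x_0,t_0)$ for every $t_0\ge0$.
\end{proof}

Conversely, solutions of Problem~(G) satisfy~\eqref{eq:ode}, and this gives uniqueness.

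\begin{teo}\label{teo:general}
There is exactly one solution of Problem~{\rm (G)} with $u\in C([0,\infty);L^1(\R^N))$.
\end{teo}

\begin{proof}
Existence is Proposition~\ref{prop:existence}. Let $(u,s)$ be any solution in this class, let $T>0$, and take $K\ge\|J\|_\infty\max_{0\le t\le T}\|u(\cdot,t)\|_1$, so that $\Theta_K(\AJ u)=\AJ u$ for $t\le T$. For fixed $x$, the monotone function $t\mapsto\chi_{D(s(t))}(x)$ jumps at most once. At all other positive times,
\[
\partial_tu=\chi_{D(s(t))}\AJ u+g-u,
\]
because in $\Omega$ this is the equation for $u$, and outside $\Omega$ both sides vanish. As $u(x,\cdot)$ is continuous, we may integrate this identity from $0$ to $t$. Hence the continuous curve $(u,s):[0,T]\to X$ satisfies~\eqref{eq:ode} in integral form, and so solves it.

Given two solutions, we use the same $K$ for both. By Lemma~\ref{lem:ode} they agree in $X$ for $t\le T$, and therefore pointwise, since they are continuous in $D$ and prescribed outside $D$. Finally, $T$ is arbitrary.
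\end{proof}

\subsection{Positivity}
On the way to their theorem, the authors of~\cite{CQW} show that nontrivial solutions fill the habitat and that the free boundaries never stop. We have not needed this, but for completeness we recover it by the usual argument. Assume that $J>0$ in $B(0,d)$, that $u_0\not\equiv0$ in $D$, and that the habitats are connected, as in all the problems below.

If $u(x,t)=0$ at a point of the open set $\Omega$, then $u(x,\cdot)$ has a minimum at $t$, so $\AJ u(x,t)=\partial_tu(x,t)=0$, and $u(\cdot,t)$ vanishes near $x$. The zero set of $u(\cdot,t)$ is thus open and closed in $D(s(t))$. It is not all of $D(s(t))$, since $u\ge\e^{-t}u_0$, and so it is empty. Hence $u>0$ in $\Omega$, and $\AJ u(\cdot,t)>0$ on the closure of $D(s(t))$ for $t>0$. By~\eqref{eq:moves}, each free boundary has positive speed.

\section{The two problems on the line}
\label{sect:line}

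We begin with a habitat that is unbounded to the left, so that $\Omega=\{(x,t):x<s(t),\ t>0\}$.

\medskip

\noindent\textsc{Problem (1D-1FB)}: The data are $s_0\in\R$ and a nonnegative $u_0\in L^1(\R)\cap C(\R)$ that vanishes in $(s_0,\infty)$. We seek a nonnegative $u\in C(\R\times[0,\infty))$ and a nondecreasing $s\in C^1([0,\infty))$ such that
\begin{gather}
\partial_tu=\mathcal Lu\ \text{in }\Omega,\qquad u=0\ \text{in }(\R\times\R_+)\setminus\Omega,\qquad u(\cdot,0)=u_0,\label{eq:line}\\
\dot s(t)=\int_{s(t)}^\infty\AJ u(\cdot,t)\ \text{for }t>0,\qquad s(0)=s_0.\label{eq:stefan}
\end{gather}

For a bounded habitat we have instead $\Omega=\{(x,t):s^-(t)<x<s^+(t),\ t>0\}$.

\medskip

\noindent\textsc{Problem (1D-CS)}: The data are real numbers $s_0^-<s_0^+$ and a nonnegative $u_0\in C(\R)$ that vanishes outside $(s_0^-,s_0^+)$. We seek a nonnegative $u\in C(\R\times[0,\infty))$ and $s^\pm\in C^1([0,\infty))$, with $s^+$ and $-s^-$ nondecreasing, such that~\eqref{eq:line} holds, $s^\pm(0)=s_0^\pm$, and
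\[
\dot s^+(t)=\int_{s^+(t)}^\infty\AJ u(\cdot,t),\qquad \dot s^-(t)=-\int_{-\infty}^{s^-(t)}\AJ u(\cdot,t)\qquad\text{for }t>0.
\]

\begin{teo}
Each of Problems~{\rm (1D-1FB)} and~{\rm (1D-CS)} has exactly one solution with $u\in C([0,\infty);L^1(\R))$.
\end{teo}

\begin{proof}
Apply Theorem~\ref{teo:general} with $D=\R$. For the first problem take $m=1$ and $p_1(x)=x$. For the second take $m=2$, $p_1(x)=x$, $p_2(x)=-x$ and $s=(s^+,-s^-)$.
\end{proof}

\section{The problem on the half-line}
\label{sect:half}

Here $J$ vanishes outside $(-d,d)$, the density is prescribed in $(-d,0)$, and $\AJ u(x,t)=\int_{-d}^\infty J(x-y)u(y,t)\dd y$. We put $\Omega=\{(x,t):0<x<s(t),\ t>0\}$.

\medskip

\noindent\textsc{Problem (HL)}: The data are $s_0\ge0$, $A\ge0$ and a nonnegative $u_0\in L^1(\R_+)\cap C(\R_+)$ that vanishes in $(s_0,\infty)$. We seek $u\ge0$, continuous in $\R_+\times[0,\infty)$, and a nondecreasing $s\in C^1([0,\infty))$ such that~\eqref{eq:stefan} holds, $u(\cdot,0)=u_0$ in $\R_+$, and
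\[
\partial_tu=\mathcal Lu\ \text{in }\Omega,\qquad u=0\ \text{in }\R_+^2\setminus\Omega,\qquad u=A\ \text{in }(-d,0)\times\R_+.
\]

\begin{teo}
There is exactly one solution of Problem~{\rm (HL)} with $u\in C([0,\infty);L^1(-d,\infty))$.
\end{teo}

\begin{proof}
Set $u(x,t)=u_0(x)=A\chi_{(-d,0)}(x)$ for $x\le0$ and $t\ge0$. This turns Problem~(HL) into Problem~(G) with $D=\R_+$, $m=1$ and $p_1(x)=x$, and Theorem~\ref{teo:general} applies.
\end{proof}

\section{The radial problem in any dimension}
\label{sect:radial}

Let $J$ be radial, so that $\AJ$ commutes with orthogonal changes of variables. We identify radial functions with their profiles, and put $\Omega=\{(x,t):|x|<R(t),\ t>0\}$.

\medskip

\noindent\textsc{Problem (R)}: The data are $R_0>0$ and a nonnegative radial $u_0\in C(\R^N)$ that vanishes for $|x|\ge R_0$. We seek a nonnegative $u\in C(\R^N\times[0,\infty))$, radial in $x$, and a nondecreasing\footnote{The preprint~\cite{CQW} says ``nonincreasing'' here. This is a misprint, since the equation for $R$ gives $\dot R\ge0$.} $R\in C^1([0,\infty))$ such that
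\[
\left\{
\begin{array}{l}
\partial_tu=\mathcal Lu\ \text{in }\Omega,\qquad u=0\ \text{in }(\R^N\times\R_+)\setminus\Omega,\qquad u(\cdot,0)=u_0,\\[8pt]
\displaystyle\frac{\mathrm d}{\mathrm dt}R^N(t)=N\int_{R(t)}^\infty\rho^{N-1}\AJ u(\rho,t)\dd\rho\ \text{for }t>0,\qquad R(0)=R_0.
\end{array}
\right.
\]

\begin{teo}
There is exactly one solution of Problem~{\rm (R)} with $u\in C([0,\infty);L^1(\R^N))$.
\end{teo}

\begin{proof}
Take $D=\R^N$, $m=1$, $p_1(x)=\omega_N|x|^N$ and $s=\omega_NR^N$. Since $R\ge R_0>0$, the function $R$ is $C^1$ if and only if $s$ is. For radial $u$, polar coordinates turn the equation for $R$ into $\dot s=\int_{\{|x|\ge R\}}\AJ u$. So the solutions of Problem~(R) are precisely the radial solutions of Problem~(G).

Let $(u,s)$ be the solution given by Theorem~\ref{teo:general}. For each orthogonal matrix $Q$, the pair $(u(Qx,t),s(t))$ is a solution in the same class with the same data. By uniqueness, $u$ is radial.
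\end{proof}

\begin{thebibliography}{9}

\bibitem{BSP} F.\,D. Bezerra, S.\,H. da Silva and A.\,L. Pereira, \emph{Asymptotic behavior for a class of non autonomous non local problems}, arXiv:1312.6045.

\bibitem{Br} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Universitext, Springer, New York, 2011.

\bibitem{CDLL} J.-F. Cao, Y. Du, F. Li and W.-T. Li, \emph{The dynamics of a Fisher-KPP nonlocal diffusion model with free boundaries}, J. Funct. Anal. \textbf{277} (2019), 2772--2814; arXiv:1805.04804.

\bibitem{CQW} C. Cort\'azar, F. Quir\'os and N. Wolanski, \emph{A free boundary problem of Stefan type with nonlocal diffusion}, arXiv:1805.02768. Published as \emph{A nonlocal diffusion problem with a sharp free boundary}, Interfaces Free Bound. \textbf{21} (2019), no.~4, 441--462. Statements are cited with the numbering of the preprint.

\bibitem{Du} Y. Du, \emph{Lecture notes: Biological propagation via reaction-diffusion equations with nonlocal diffusion and free boundary}, arXiv:2510.00710.

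\bibitem{DN} Y. Du and W. Ni, \emph{The high dimensional Fisher-KPP nonlocal diffusion equation with free boundary and radial symmetry}, arXiv:2102.05286.

\end{thebibliography}

\end{document}
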